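\documentclass[aps,prb,preprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb{E}}
\begin{document}
\title{Convergent cluster+RG approach to phase transitions in the
Landau-Ginzburg-Wilson model of arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The hybrid cluster+renormalization-group (RG) approach, used so far with
single-site clusters and without error control, is extended to clusters
of any linear size $L$ and is proved to converge. The RG stage remains
the one-dimensional layer-cake equation in the local potential
approximation (LPA), and the cluster enters only through its
magnetization distribution. The error of the critical temperature is
shown to be $O(L^{-2/3})$ for the simple cubic Ising model and
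$O(L^{-1/2})$ for the lattice $\phi^4$ model at any value of the quartic
coupling. The free energy and the magnetization curve converge uniformly
through the critical point, and the paramagnetic susceptibility converges
as $L^{-2}$. It is also proved that at the single-site level the LPA free
energy is a lower bound on the exact one, and that the layer cake gives
the best such bound in a natural class of renormalization schemes. All
results are analytic.
\end{abstract}
\maketitle

\section{Introduction}
The renormalization group (RG) explains why critical exponents do not
depend on microscopic interactions.\cite{wilson} Critical temperatures
and magnetization curves do depend on them. To calculate these quantities
in a strongly coupled Landau-Ginzburg-Wilson (LGW) model one has to
follow the flow through an initial stage that has no small parameter.

Tokar\cite{tokar16} proposed to treat this stage by a cluster method and
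the remaining flow by the layer-cake RG equation\cite{tokar84} in the
local potential approximation (LPA). With a single-site cluster this
cluster+RG (C+RG) technique gave $K_c^{-1}=4.44$ for the simple cubic
(SC) Ising model, against the Monte Carlo value 4.5115.\cite{fxl} The LPA
started from decoupled sites does better. Machado and Dupuis\cite{md}
obtained 4.48, and Tokar\cite{tokar19} later found errors of 0.8\%, 0.3\%
and 0.2\% on the SC, body-centered and face-centered cubic lattices.

These errors are known only from comparison with other methods, and a
rigorous assessment of the LPA has been lacking.\cite{tokar21} Larger
clusters were suggested as the way to a systematic
theory,\cite{tokar16,tokar19,tokar19b} and cluster initial conditions
have been used in the functional RG of quantum magnets,\cite{reuther} but
we know of no proof that a scheme of this kind converges. Results outside
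the RG include numerical convergence studies of the cluster variation
method,\cite{cvm} convergent sequences of one-sided bounds on
$K_c$,\cite{simonlieb,arith} and the computer-assisted interval
$0.21642<K_c<0.22940$.\cite{qiu}

The purpose of this paper is to turn the C+RG technique into a controlled
one. We construct a sequence of approximations, labeled by the cluster
size $L$, whose first member is the LPA of Refs.\ \onlinecite{md} and
\onlinecite{tokar19}. We prove that it converges to the exact solution,
with a power-law bound on the error of the critical temperature, for
every strength of the coupling including the Ising limit. We also prove
that its first member is an optimal variational bound.

The paper is organized as follows. The models and the RG equation are
introduced in Section \ref{models}. In Section \ref{crg} the method is
defined and the convergence theorem is stated. Section \ref{variational}
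is devoted to the variational bound. In Section \ref{solution} the RG
equation is analyzed in both phases, and in Section \ref{proof} the
results are used to prove the theorem. Section \ref{conclusion} discusses
what remains open. The published inequalities that we rely on are stated
in Appendix \ref{ineq}.

\section{\label{models}The models and the RG equation}
We consider a real field on the SC lattice with the weight
$e^{-H}\prod_i\rho(d\phi_i)$, where
\begin{equation}
H=-K\sum_{\av{ij}}\phi_i\phi_j-hM
 =\tfrac12\phi\,\epsilon\,\phi-3K\sum_i\phi_i^2-hM,
\label{H}
\end{equation}
$M=\sum_i\phi_i$, and
$\epsilon({\bf k})=2K\sum_{\mu=1}^3(1-\cos k_\mu)$. The temperature is
controlled by a parameter $\tau$ that grows on cooling.
\begin{itemize}
\item In the Ising model $\phi_i=\pm1$ and $\tau=K>0$.
\item In the $\phi^4$ model
$\rho(d\phi)=e^{-\lambda\phi^4+\tau\phi^2}d\phi$, with arbitrary fixed
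$K>0$ and $\lambda>0$.
\end{itemize}
For a system of $N$ sites let $p(h)=\lim N^{-1}\ln Z$, so that $-p$ is
the free energy per site. The spontaneous magnetization is $m_0=p'(0+)$
and the critical point is $\tau_c=\inf\{\tau:m_0>0\}$, which is finite in
both models.\cite{fss,ffs} We write $G(x)$ for the zero-field pair
correlation function of the infinite system with free boundary
conditions, and $\chi=\sum_xG(x)$. Positive constants $c$ and $C$ may
change from line to line but never depend on the cluster size.

\subsection{Layer cake RG equation}
Let $\Lambda=\max\epsilon$. We add to $H$ the term
$\frac12\phi R_E\phi$ with $R_E=\int_0^EQ_{E'}dE'$, where the
translation-invariant matrices $Q_E$ satisfy
\begin{equation}
0\le Q_E({\bf k})\le Q_E({\bf 0})=1,\qquad R_\Lambda=\Lambda-\epsilon.
\label{scheme}
\end{equation}
Such a family will be called a renormalization scheme. At $E=\Lambda$ the
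sites are decoupled and at $E=0$ the original model is recovered. In a
site-dependent field, $W=\ln Z$ obeys the exact equation
\begin{equation}
\frac{\partial W}{\partial E}+\frac12\sum_{ij}(Q_E)_{ij}
\left(\frac{\partial^2W}{\partial h_i\partial h_j}
+\frac{\partial W}{\partial h_i}\frac{\partial W}{\partial h_j}\right)=0.
\end{equation}
The LPA consists in putting $W=\sum_iw(h_i,E)$ and evaluating the
equation in a uniform field. With subscripts on $w$ denoting derivatives,
\begin{equation}
w_E+\tfrac12\left[n(E)w_{hh}+w_h^2\right]=0,\qquad w(h,\Lambda)=v(h),
\label{LPA}
\end{equation}
where $n(E)=(Q_E)_{ii}$ and $v$ is $\ln Z$ of one decoupled site. In the
layer cake scheme $Q_E$ projects on the modes with
$\epsilon({\bf k})<E$. Then $n$ is the integrated density of states and
$R_E$ is Litim's regulator.\cite{litim} Appendix \ref{variables} shows
that Eq.\ (\ref{LPA}) is the RG equation of Refs.\
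\onlinecite{tokar16,md,tokar19} in different variables.

\subsection{Stochastic control representation}
All initial functions $v$ in this paper are even, convex and $o(h^2)$ at
infinity. Equation (\ref{LPA}) is of the Hamilton-Jacobi-Bellman type,
and its solution is understood as\cite{fleming,boue}
\begin{equation}
w(h,E)=\sup_\alpha\EE\left[v\Big(h+\int_E^\Lambda\alpha\,dE'
+\int_E^\Lambda\sqrt n\,db\Big)-\frac12\int_E^\Lambda\alpha^2dE'\right].
\label{control}
\end{equation}
Here $b$ is a Brownian motion and the control $\alpha$ may depend on its
past. Such representations are familiar for the Parisi
equation\cite{auffinger} and for RG flows.\cite{bbd,hjb}

As a supremum of convex functions $w$ is convex in $h$, and it is even.
If $0\le E'<E$ and $n\le\bar n$ on $[E',E]$, then
\begin{equation}
\sup_z\left[w(z,E)-\frac{(z-h)^2}{2(E-E')}\right]\le w(h,E')\le
\bar n\ln\EE\,e^{w(h+\sqrt{\bar n(E-E')}X,\,E)/\bar n},
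\label{two}
\end{equation}
where $X$ is a standard Gaussian variable. The left inequality follows by
taking a constant control on $[E',E]$ and using Jensen's inequality. The
right-hand side is convex in $h$ and solves Eq.\ (\ref{LPA}) with
$\bar n$ in place of $n$, so it is a supersolution. In particular,
$w(h,E)$ increases to $w(h,0)$ as $E\downarrow0$.

\section{\label{crg}C+RG method for clusters of arbitrary size}
Consider a periodic cluster of $N=L^3$ sites. As in coarse-grained
cluster theories,\cite{maier,tan} we divide the Brillouin zone into cubic
cells centered at the cluster quasimomenta and replace $\epsilon$ by its
cell average,
\begin{equation}
\bar\epsilon({\bf k})=\kappa+\zeta\epsilon({\bf k}),\qquad
\zeta=\frac{\sin(\pi/L)}{\pi/L},\qquad\kappa=6K(1-\zeta).
\end{equation}
Since $\bar\epsilon-6K=\zeta(\epsilon-6K)$, the cluster is the model
(\ref{H}) on a torus with the coupling $\zeta K$. Let $Z_L$ and
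$\av{\cdot}_L$ be its partition function and average at $h=0$, and put
\begin{equation}
m=M/N,\qquad\mu_L^2=\av{m^2}_L,\qquad\chi_L=N\mu_L^2.
\end{equation}

Averaging is inadequate in the central cell
${\cal C}=[-\pi/L,\pi/L]^3$, which contains the critical
singularity.\cite{tokar16} There we keep the true dispersion and apply
the layer cake. The cutoff and the integrated density of states become
\begin{equation}
\Lambda=\max_{\cal C}\epsilon=6K\Big(1-\cos\frac\pi L\Big),\qquad
n(E)=\frac{{\rm vol}\{{\bf k}\in{\cal C}:\epsilon({\bf k})<E\}}{(2\pi)^3}.
\label{n}
\end{equation}
At $E=\Lambda$ the regulator lifts every mode of ${\cal C}$ to the energy
$\Lambda$. The uniform mode of the cluster should therefore start with
this energy instead of $\kappa$:
\begin{equation}
v(h)=\frac1N\ln\left[Z_L\av{e^{Nhm-N(\Lambda-\kappa)m^2/2}}_L\right].
\label{v}
\end{equation}

Equations (\ref{LPA}), (\ref{n}) and (\ref{v}) define the approximation.
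It has no adjustable parameter. Apart from the constant $Z_L$, it needs
from the cluster only the distribution of $m$. For $L=1$ one has
$\zeta=0$, the cell is the whole zone, and the method reduces to the LPA
of Refs.\ \onlinecite{md} and \onlinecite{tokar19}.

Because $(1-\cos k)/k^2$ decreases on $[0,\pi]$, in the central cell
$\epsilon\ge\Lambda L^2k^2/3\pi^2$. Averaging this over the cell, and
enclosing the set in Eq.\ (\ref{n}) in a ball, we get
\begin{equation}
\frac\Lambda3\le\kappa\le\Lambda,\qquad
n(E)\le\frac1N\min\left\{1,\;3(E/\Lambda)^{3/2}\right\},
\label{geom}
\end{equation}
where $\sqrt3\pi/2$ has been rounded up to 3. Note that $\Lambda$ is of
order $L^{-2}$.

\subsection{Measurable quantities}
The approximation predicts $p^{(L)}(h)=w(h,0)$. Its spontaneous
magnetization $m_0^{(L)}$ is the right derivative of $p^{(L)}$ at $h=0$.
By its susceptibility $\chi^{(L)}$ we mean any limit point of
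$2[p^{(L)}(h)-p^{(L)}(0)]/h^2$ as $h\to0$. Our main result is the
following.

\begin{theorem}\label{main}
Let $\theta=2/3$ for the Ising model and $\theta=1/2$ for the $\phi^4$
model with any $K,\lambda>0$. Let $L\to\infty$ through even values.

(a) $p^{(L)}\to p$ and $m_0^{(L)}\to m_0$ uniformly on compact sets of
$(\tau,h)$ and of $\tau$, respectively. These sets may contain the
critical point.

(b) There is a constant $C$ such that for all large $L$
\begin{align*}
&m_0^{(L)}=0\ \text{ and }\ \chi^{(L)}<\infty
&&\text{for all }\tau\le\tau_c-CL^{-\theta},\\
&m_0^{(L)}>0&&\text{for all }\tau\ge\tau_c+CL^{-\theta}.
\end{align*}
Thus the predicted critical point, whether defined by the onset of
magnetization or by the divergence of the susceptibility, satisfies
$|\tau_c^{(L)}-\tau_c|\le CL^{-\theta}$.

(c) For each $\tau<\tau_c$, $\chi^{(L)}=\chi+O(L^{-2})$.
\end{theorem}

\section{\label{variational}Layer cake LPA as a variational bound}
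We first consider the lowest level of the method, where the sign of the
error can be determined. In this section $N$ is the size of the whole
lattice, and the pair interactions in $\epsilon$ may have any range and
either sign.

\begin{theorem}\label{bound}
On a finite periodic lattice let $\epsilon$ be any real symmetric
translation-invariant matrix with
$0=\epsilon({\bf 0})\le\epsilon({\bf k})\le\Lambda$. Let $w^Q$ be the
single-site LPA solution for a scheme (\ref{scheme}), and $w^{LC}$ the
one for the layer cake. Then for all $h$
\begin{equation}
N^{-1}\ln Z(h)\le w^{LC}(h,0)\le w^Q(h,0).
\end{equation}
\end{theorem}

{\em Proof.} On a finite lattice the layer cake $n$ is piecewise constant
and positive. Hence $w=w^{LC}$ is given by successive Gaussian integrals
and is smooth in $h$. Let $\xi_i(E)$, with $\xi_i(0)=0$, be the Gaussian
process whose independent increments have the layer cake covariance
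$Q_EdE$. Put
\[
Y_E=\exp\sum_iw\big(h+\xi_i(E),E\big),\qquad
g_i=w_h\big(h+\xi_i(E),E\big).
\]
By It\^o's formula and Eq.\ (\ref{LPA}) the drift of $Y$ is
\begin{equation}
Y\Big[\sum_i\big(w_E+\tfrac12nw_{hh}\big)+\tfrac12gQ_Eg\Big]
=-\tfrac12Y\,g(1-Q_E)g\le0.
\end{equation}
Since $Y$ is positive, it is a supermartingale, and
$\EE Y_\Lambda\le Y_0=e^{Nw(h,0)}$. The covariance of $\xi(\Lambda)$ is
$\Lambda-\epsilon$, so averaging over it restores the intersite coupling
and $\EE Y_\Lambda=Z(h)$. This proves the first inequality.

For an arbitrary scheme, Eq.\ (\ref{scheme}) gives $R_E({\bf k})\ge0$ and
\[
R_E({\bf k})=\Lambda-\epsilon({\bf k})
-\int_E^\Lambda Q_{E'}({\bf k})dE'\ge E-\epsilon({\bf k}).
\]
The layer cake has $R_E=\max(0,E-\epsilon)$. It therefore minimizes
$V(E)=\int_0^En\,dE'=(R_E)_{ii}$ for every $E$, while $V(\Lambda)$ is the
same in all schemes. Write the noise in Eq.\ (\ref{control}) as
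$\tilde b(V(E))$, using one Brownian motion $\tilde b$ for all schemes.
The functional to be maximized is then independent of the scheme. The
scheme only determines that $\alpha(E)$ may depend on $\tilde b$ up to
the time $V(E)$. The layer cake admits the fewest controls and so gives
the smallest supremum. $\square$

Equation (\ref{control}) is continuous with respect to $\sqrt n$ in the
mean-square norm, so the thermodynamic limit gives $p\le p^{(1)}$. The
theorem shows that the step cutoff is optimal in an exact variational
sense, which differs from Litim's criterion.\cite{litim} The first
inequality can be viewed as a multiscale Brascamp-Lieb inequality, and
our argument is modeled on the stochastic proofs of the
latter.\cite{lehec} Lower-bound RG transformations in real space go back
to Kadanoff.\cite{kadanoff}

\section{\label{solution}Analysis of the LPA equation}
We return to the cluster scheme of Section \ref{crg}. The outcome of the
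flow turns out to be decided by the single number $\Lambda\chi_L$, unless
this number lies in a fixed finite window.

\subsection{Disordered phase}
\begin{proposition}\label{dis}
If $\Lambda\chi_L<1$, then $m_0^{(L)}=0$ and
$\chi^{(L)}\le\chi_L/(1-\Lambda\chi_L)$. If $\Lambda\chi_L\le1/4$, then
also $\chi^{(L)}\ge\chi_L(1-6\Lambda\chi_L)$.
\end{proposition}

{\em Proof.} We first show that
\begin{equation}
\chi_L-\tfrac32\Lambda\chi_L^2-N\chi_L^2h^2\le v''(h)\le\chi_L.
\label{v''}
\end{equation}
Here $v''/N$ is the variance of $m$ under the weight in Eq.\ (\ref{v}).
Let $\bar m(h_0)$ be the magnetization of the cluster in a field $h_0$,
and choose $h_0$ so that $h=h_0+(\Lambda-\kappa)\bar m(h_0)$. The weight
is then proportional to that of the cluster in the field $h_0$, times
$e^{-N(\Lambda-\kappa)(m-\bar m)^2/2}$. This factor is a decreasing
function of $(m-\bar m)^2$, so it can only lower the mean of
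$(m-\bar m)^2$. Without the factor that mean is at most $\chi_L/N$, by
inequality (I2) of Appendix \ref{ineq}. This gives the upper bound in
Eq.\ (\ref{v''}), and with it $|v'(h)|\le\chi_L|h|$.

For the lower bound, note that the field enters the mean of $m^2$ through
the factor $\cosh(Nhm)$, which increases with $|m|$. The mean of $Nm^2$
is therefore smallest at $h=0$. There it is at least
\[
\av{Nm^2(1-N\Lambda m^2/2)}_L\ge\chi_L-\tfrac32\Lambda\chi_L^2
\]
by (I3). Subtracting $Nv'(h)^2$ completes Eq.\ (\ref{v''}).

Now take arbitrary controls $\alpha_\pm$ for the fields $\pm h$ in Eq.\
(\ref{control}), and use their mean as a control at zero field. Put
$D=\frac12\int_0^\Lambda(\alpha_+-\alpha_-)dE$. The two terminal values
of $v$ together exceed twice the value at the midpoint by at most
$\chi_L(h+D)^2$. The two quadratic costs together exceed twice the cost
of the mean control by at least $D^2/\Lambda$. Hence
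\begin{equation}
2[w(h,0)-w(0,0)]\le\sup_D\left[\chi_L(h+D)^2-\frac{D^2}\Lambda\right]
=\frac{\chi_Lh^2}{1-\Lambda\chi_L},
\end{equation}
which proves the first assertion.

For the second, take a control that is optimal at zero field up to an
error that we send to zero at fixed $h$. Its terminal point is
$T=D+\xi$, where now $D=\int_0^\Lambda\alpha\,dE$ and
$\EE\xi^2\le\Lambda/N$. From $w(0,0)\ge v(0)$ and
$v(T)\le v(0)+\chi_LT^2/2$ we get
$\EE D^2\le\Lambda\chi_L\EE T^2\le\EE T^2/4$. The triangle inequality
then gives $\EE T^2\le4\Lambda/N$. Using the same control in the fields
$\pm h$, together with the lower bound in Eq.\ (\ref{v''}), we find
\[
\frac{2[w(h,0)-w(0,0)]}{h^2}\ge
\chi_L-\tfrac32\Lambda\chi_L^2-N\chi_L^2\Big(\frac{4\Lambda}N+h^2\Big).
\]
It remains to let $h\to0$. $\square$

\subsection{Ordered phase}
\begin{proposition}\label{ord}
For every $L$ and $\tau$,
\begin{equation}
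m_0^{(L)}\ge\mu_L-\frac{27}{\sqrt{N\Lambda}}.
\label{m0}
\end{equation}
In particular, $m_0^{(L)}>0$ whenever $\Lambda\chi_L>729$.
\end{proposition}

The idea, as in the theory of hierarchical models,\cite{dyson} is that
the wells of the potential move by a summable amount from one scale to
the next. No correlation inequalities are used, so the proposition also
holds for clusters with arbitrary even multispin interactions.

{\em Proof.} Put $a=N\Lambda$, $E_j=4^{-j}\Lambda$ and
$n_j=3\cdot8^{-j}/N$. By Eq.\ (\ref{geom}), $n\le n_j$ on $[0,E_j]$.
Define
\begin{equation}
\Phi_j(x)=w(E_jx,E_j)-\tfrac12E_jx^2,\qquad
A_j=\{x:\Phi_j(x)\ge\max\Phi_j-n_j\}.
\end{equation}
Up to a constant, $-\Phi_j$ is the local potential at the scale $E_j$,
and $A_j$ is the bottom of its wells.

{\em Step 1: the wells move little.} We apply Eq.\ (\ref{two}) with
$E=E_j$, $E'=E_{j+1}$ and $h=E'x$. The choice $z=Ex$ on the left gives
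$\Phi_{j+1}\ge\Phi_j$. On the right we write the argument of $w$ as $Ex'$
and use
\[
\frac{Ex'^2}2-\frac{(Ex'-E'x)^2}{2(E-E')}-\frac{E'x^2}2
=-\frac{EE'(x-x')^2}{2(E-E')}.
\]
Normalizing the Gaussian in $x'$ produces the factor $\sqrt{E/E'}=2$, so
\begin{equation}
e^{\Phi_{j+1}(x)/n_j}\le2\,\EE\,e^{\Phi_j(x+\sigma_jX)/n_j},\qquad
\sigma_j^2=\frac{3n_j}{E_j}=\frac{9\cdot2^{-j}}a.
\label{step}
\end{equation}
By induction $\Phi_j\to-\infty$ at infinity, so each $A_j$ is nonempty
and compact.

If $x$ is farther than $2\sigma_j$ from $A_j$, then $x+\sigma_jX$ falls
in $A_j$ with probability less than 0.046. Equation (\ref{step}) gives
\[
e^{[\Phi_{j+1}(x)-\max\Phi_j]/n_j}\le2(e^{-1}+0.046)<0.83<e^{-1/8}.
\]
Since $\max\Phi_{j+1}\ge\max\Phi_j$ and $n_{j+1}=n_j/8$, such an $x$ is
not in $A_{j+1}$. Therefore every $A_j$ lies within the distance
$2\sum_i\sigma_i<21/\sqrt a$ of $A_0$.

{\em Step 2: the wells give the magnetization.} At a maximum $x_j$ of
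$\Phi_j$ one has $w_h(E_jx_j,E_j)=x_j$. Since $w$ is even and convex,
\[
w(h,E_j)\ge w(0,E_j)+x_j(h-E_jx_j)
\]
for all $h$. The sequence $x_j$ is bounded by Step 1, and a limit point
$x_*$ satisfies $w(h,0)\ge w(0,0)+x_*h$. Hence
\begin{equation}
m_0^{(L)}\ge|x_*|\ge\min_{x\in A_0}|x|-21/\sqrt a.
\label{step2}
\end{equation}

{\em Step 3: position of the initial wells.} We may assume that
$\Omega=\mu_L\sqrt a\ge27$, for otherwise Eq.\ (\ref{m0}) is trivial. By
Eq.\ (\ref{v}),
\begin{equation}
F(x)\equiv e^{N\Phi_0(x)}/Z_L=\av{e^{N\kappa m^2/2-a(m-x)^2/2}}_L,
\end{equation}
and $A_0$ is the set where $F\ge e^{-3}F_{\max}$. Averaging $F$ over a
centered Gaussian $x$ of variance $\mu_L^2$, and then applying Jensen's
inequality to the cluster average, we get
\[
F_{\max}\ge(1+\Omega^2)^{-1/2}e^{N\kappa\mu_L^2/2-1/2}.
\]
Let $y=\mu_L-3/\sqrt a$. Since $N\kappa\ge a/3$, we have
$N\kappa(\mu_L^2-y^2)/2\ge\Omega-3/2$. Thus
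\[
e^{N\kappa y^2/2}\le(1+\Omega^2)^{1/2}e^{2-\Omega}F_{\max}
\le e^{-4}F_{\max}.
\]

Now let $|x|\le y-3/\sqrt a$. Configurations with $|m|\le y$ contribute
at most $e^{N\kappa y^2/2}$ to $F(x)$. For $\pm m>y$ one has
$(m-x)^2\ge(m\mp y)^2+9/a$. Therefore
\[
F(x)\le e^{-4}F_{\max}+e^{-9/2}[F(y)+F(-y)]<0.041F_{\max}<e^{-3}F_{\max}.
\]
So $|x|>\mu_L-6/\sqrt a$ on $A_0$, and Eq.\ (\ref{step2}) gives Eq.\
(\ref{m0}). $\square$

\section{\label{proof}SC Ising and $\phi^4$ models}
We now prove Theorem \ref{main}. The labels (I1)--(I8) refer to Appendix
\ref{ineq}.

\subsection{Free energy and magnetization curve}
Let $\tau_L\to\tau$ and $h_L\to h$ be arbitrary sequences. For part (a)
it suffices to prove convergence along all such sequences. Equation
(\ref{two}) with $E=\Lambda$, $E'=0$ and $\bar n=1/N$ gives
\begin{equation}
v(h)\le p^{(L)}(h)\le
\frac1N\ln\left[Z_L\av{e^{Nhm+N\kappa m^2/2}}_L\right].
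\end{equation}
Since $0\le Nm^2\le\sum_i\phi_i^2$, both sides lie between the values of
$N^{-1}\ln Z$ for two periodic models. In these models the coupling and
the coefficient of $\phi_i^2$ differ from the original ones by
$O(L^{-2})$. Now $N^{-1}\ln Z$ is convex in these parameters and in $h$,
so its thermodynamic limit is locally uniform. Hence $p^{(L)}\to p$.

By convexity $m_0^{(L)}\le[p^{(L)}(h)-p^{(L)}(0)]/h$ for $h>0$. Letting
$L\to\infty$ and then $h\to0$ gives $\limsup m_0^{(L)}\le m_0$.

For the opposite bound let $m_r$ be the mean of the field over a cube of
side $r$. Let $f_r({\bf k})$ be the Fourier transform of the normalized
indicator of this cube. Separating the mode ${\bf k=0}$ and using (I4),
\[
\av{m_r^2}_L\le\mu_L^2+\frac1N\sum_{\bf k\ne0}
\frac{|f_r({\bf k})|^2}{\zeta\epsilon({\bf k})}.
\]
By (I1) and (I8) the lower limit of the left side is at least $m_0^2$.
The sum tends to an integral, which vanishes as $r\to\infty$ because
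$1/\epsilon$ is integrable. Thus $\liminf\mu_L\ge m_0$. Since
$N\Lambda\to\infty$, Proposition \ref{ord} now yields
\begin{equation}
m_0^{(L)}\to m_0,\qquad\mu_L\to m_0.
\label{mu}
\end{equation}
This proves part (a).

\subsection{Critical temperature}
By Propositions \ref{dis} and \ref{ord} we have to locate the window
$1\le\Lambda\chi_L\le729$. Fix a compact interval $I$ of allowed values
of $\tau$ with $\tau_c$ in its interior. Appendix \ref{growth} shows that
for $\tau_1<\tau_2$ in $I$
\begin{equation}
\tau_2-\tau_1\le C\left[\chi_L(\tau_1)^{-1/2}+\mu_L^2(\tau_2)\right].
\label{key}
\end{equation}
If $\tau_2<\tau_c$, then $\mu_L(\tau_2)\to0$ by Eq.\ (\ref{mu}), while
$\liminf\chi_L\ge\chi$ by (I1). We recover the known bound\cite{ag,ffs}
\begin{equation}
\tau_c-\tau\le C\chi(\tau)^{-1/2}\qquad(\tau\in I,\ \tau<\tau_c).
\label{gamma}
\end{equation}
In particular, $\chi$ is finite for $\tau<\tau_c$.

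Next we compare the cluster with the infinite lattice. For a finite set
$S\ni0$ let $G^S$ be the correlation function of the model restricted to
$S$, and put
\[
\chi_S=\sum_{x\in S}G^S_{0x},\qquad
\psi(S)=K\sum_{y\in S,\ z\notin S,\ |y-z|=1}G^S_{0y}.
\]
Let $\chi_L^*$ be the susceptibility of the torus with the full coupling
$K$. Suppose that $S\subset[-L/4,L/4]^3$ and $\psi(S)<1$. Summing (I5)
over $x$ and using (I1), we obtain
\begin{equation}
\chi_S\le\chi_L^*\le\frac{\chi_S}{1-\psi(S)},\qquad
\chi_S\le\chi\le\frac{\chi_S}{1-\psi(S)},
\label{sandwich}
\end{equation}
the second chain for $\tau<\tau_c$. Integrating (I3) from $\zeta K$ to
$K$ gives
\begin{equation}
1/\chi_L^*\le1/\chi_L\le1/\chi_L^*+\kappa.
\label{star}
\end{equation}

For $\tau<\tau_c$ in $I$ let $\ell\ge1$ be the smallest integer such that
$\psi(S)<1/2$ for some $S\subset[-\ell,\ell]^3$. We claim that
\begin{equation}
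\ell\le C\chi^{1/(2\theta)}.
\label{ell}
\end{equation}
The sum of $\psi$ over the cubes of radii $1,\dots,\ell-1$ is at least
$(\ell-1)/2$, and by (I1) it is at most $3K\chi$. This proves Eq.\
(\ref{ell}) with $\theta=1/2$. In the Ising model we apply (I7) with
$r=\lfloor\ell/2\rfloor$, the case $r<r_0$ being trivial. By Eq.\
(\ref{Gup}) the sum in Eq.\ (\ref{Glow}) is at most $C\chi^{1/2}$, so
\[
\frac{C\chi}{r^3}\ge\frac c{\chi+r\chi^{1/2}}.
\]
Hence $r\le C\chi^{3/4}$, which is Eq.\ (\ref{ell}) with $\theta=2/3$.

We also need two standard consequences of (I5).\cite{simonlieb} First,
for $\tau<\tau_c$ its iteration shows that $G$ decays exponentially. Thus
$\psi$ is exponentially small for large cubes, and by Eq.\
(\ref{sandwich}) $\chi(\tau)$ is continuous. Second, $\chi$ diverges as
$\tau\uparrow\tau_c$. Otherwise $\ell$ would stay bounded and some $S$
would have $\psi(S)<1$ slightly above $\tau_c$. Then $\chi_L$ would be
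bounded there, contrary to Eq.\ (\ref{mu}).

For large $L$ we can therefore choose $\tau_1<\tau_c$ in $I$ with
$\chi(\tau_1)=c_1L^{2\theta}$. We fix $c_1$ so small that Eq.\
(\ref{ell}) gives $\ell\le L/4$. Then $\chi/2\le\chi_L^*\le2\chi$ at
$\tau_1$ by Eq.\ (\ref{sandwich}). Since $\kappa L^{2\theta}\to0$, Eqs.\
(\ref{star}) and (\ref{gamma}) give
\begin{equation}
cL^{2\theta}\le\chi_L(\tau_1)\le CL^{2\theta},\qquad
0<\tau_c-\tau_1\le CL^{-\theta}.
\end{equation}

The product $\Lambda\chi_L$ increases with $\tau$ by (I1). For all
$\tau\le\tau_1$ it is at most $CL^{2\theta-2}<1$, and Proposition
\ref{dis} applies. Now take $\tau_2=\tau_c+C_2L^{-\theta}$ with a large
constant $C_2$. Equation (\ref{key}) gives
$\mu_L^2(\tau_2)\ge L^{-\theta}$. For all $\tau\ge\tau_2$ and large $L$,
\[
\Lambda\chi_L=N\Lambda\mu_L^2\ge cL^{1-\theta}>729,
\]
and Proposition \ref{ord} applies. This proves part (b).

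\subsection{Susceptibility}
Fix $\tau<\tau_c$ and take for $S$ the cube of radius
$\lfloor L/4\rfloor$. By Eq.\ (\ref{sandwich}), $\chi_L^*-\chi$ is
exponentially small in $L$. Equation (\ref{star}) gives
$\chi_L=\chi+O(L^{-2})$, and Proposition \ref{dis} gives
$\chi^{(L)}=\chi_L+O(L^{-2})$. This proves part (c) and completes the
proof of Theorem \ref{main}. $\square$

\section{\label{conclusion}Conclusion}
We have shown that the C+RG approach can reach any prescribed accuracy in
the critical temperature, the free energy, the magnetization curve and
the paramagnetic susceptibility, however strong the coupling. It is not
necessary to go beyond the LPA for this. The RG equation keeps its
one-dimensional form, and only its cutoff, density of states and initial
condition change with $L$. The LPA of earlier work is the first member of
the sequence and gives an optimal lower bound on the free energy.

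The results have several limitations. The constant in Theorem
\ref{main}(b) has not been evaluated, and in the $\phi^4$ model it may
depend on $K$ and $\lambda$. We have not solved the equations
numerically, so we give no new value of $K_c$ and do not narrow the
interval of Ref.\ \onlinecite{qiu}. Nor do we show that the error
decreases monotonically at small $L$. The exponents $\theta$ are unlikely
to be optimal. They come entirely from the estimates of $\chi_L$ in
Section \ref{proof}, and any improvement of these, possibly by the
methods of Ref.\ \onlinecite{scaling}, would carry over through
Propositions \ref{dis} and \ref{ord}.

At fixed $L$ the late stage of the flow obeys the usual LPA equation, so
the asymptotic critical exponents are expected to be those of the LPA.
The exact critical behavior of $m_0$ and of the paramagnetic $\chi$ is
recovered when $L\to\infty$ is taken first. Finally, Theorem \ref{bound}
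and Proposition \ref{ord} allow general interactions, but convergence has
been proved only for nearest-neighbor ferromagnets. Its extension to the
competing and multisite interactions of real alloys remains open.

\appendix
\section{\label{variables}Change of variables}
For any $r>0$ put $t=1/(E+r)$ and
\[
u(x,t)=\frac{x^2}{2t}-w(x/t,E)+\int^t\frac{n(1/t'-r)}{2t'}\,dt'.
\]
Then $u_x=(x-w_h)/t$, $u_{xx}=1/t-w_{hh}/t^2$ and
$u_t=(w_E+xw_h-x^2/2)/t^2+n/2t$. Equation (\ref{LPA}) becomes
\[
u_t=\tfrac12\left[n(t^{-1}-r)u_{xx}-u_x^2\right],
\]
which is the equation of Refs.\ \onlinecite{tokar16} and
\onlinecite{tokar19}. The mass $r$, fixed there by a self-consistency
condition, does not appear in Eq.\ (\ref{LPA}). Similarly, the function
$U(m,E)=\sup_h[hm-w(h,E)]-Em^2/2$ obeys $U_E=n(E)/[2(E+U_{mm})]$, which
is the equation of Ref.\ \onlinecite{md}.

\section{\label{ineq}Correlation inequalities}
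Below $G_{xy}=\av{\phi_x\phi_y}$, a semicolon denotes a covariance, and
$U_4$ is the connected four-point function. The external field is zero
except in (I2).

On a finite lattice the $\phi^4$ model is a limit, with convergence of
all moments, of Ising ferromagnets.\cite{sg} One puts
$\phi_i=q\sum_{s=1}^{\cal N}\sigma_{is}$, couples the spins within a site
pairwise with the strength $J_{\cal N}$, and lets ${\cal N}\to\infty$
with
\begin{equation}
q=(12\lambda)^{-1/4}{\cal N}^{-3/4},\qquad
J_{\cal N}={\cal N}^{-1}+2\tau q^2.
\label{SG}
\end{equation}
Statements (I1)--(I5) and (I8) hold for both models.

(I1) {\em Griffiths.}\cite{ffs} $G_{xy}$ is nonnegative. It is
nondecreasing in $\tau$ and in each pair coupling.

(I2) {\em Griffiths-Hurst-Sherman.}\cite{ghs,sg} The variance of $M$ in a
uniform field is largest at zero field.

(I3) {\em Lebowitz.}\cite{lebowitz} $U_4\le0$. Hence
$\av{M^4}\le3\av{M^2}^2$, and on a torus
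$\partial\chi/\partial K\le6\chi^2$.

(I4) {\em Infrared bound.}\cite{fss} For even $L$ the Fourier transform
of the cluster correlation function obeys
$0\le\hat G({\bf k})\le1/[\zeta\epsilon({\bf k})]$ at ${\bf k\ne0}$.

(I5) {\em Simon-Lieb.}\cite{simonlieb,dct} For pair couplings
$J_{yz}\ge0$ and $0\in S$,
\[
G_{0x}\le G^S_{0x}+\sum_{y\in S,\,z\notin S}G^S_{0y}J_{yz}G_{zx},
\]
where $G^S_{0x}=0$ for $x\notin S$. The inequality is usually stated for
Ising spins and $x\notin S$. For $x\in S$, attach to $x$ an auxiliary
spin outside $S$ and let its coupling tend to zero. The $\phi^4$ case
follows from Eq.\ (\ref{SG}).

(I6) {\em Aizenman-Graham.}\cite{ag,ffs} In any finite Ising ferromagnet,
with the sum taken over ordered pairs,
\[
-U_4(o,x,y,z)\le
\sum_{i,j}J_{ij}\av{\sigma_o\sigma_x;\sigma_i\sigma_j}G_{jy}G_{jz}
+G_{ox}(G_{oy}G_{oz}+G_{xy}G_{xz}).
\]

(I7) In the SC Ising model with $K<K_c$, for a lattice unit vector
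${\bf e}$ and $r\ge1$,
\begin{equation}
G(r{\bf e})\le C\min(r^{-1},\chi r^{-3}).
\label{Gup}
\end{equation}
This follows from the infrared bound and from the inequality
$G(r{\bf e})\le G(x)$ for $|x|_1\le r$.\cite{mms,dcp} Moreover,
Duminil-Copin and Panis (Ref.\ \onlinecite{dcp}, Theorem 1.3) proved that
there are constants $c$ and $r_0$ such that
\begin{equation}
G(r{\bf e})\ge\frac{c/K}{\chi+r\sum_{j=0}^{4r}(j+2)G(j{\bf e})}
\qquad(r_0\le r\le\ell/2).
\label{Glow}
\end{equation}
Their statement has a partial sum of $G$ in place of $\chi$, and it holds
up to their sharp length, which is at least $\ell/2$.

(I8) At every temperature the infinite-volume state with free boundary
conditions is the symmetric mixture of the plus and minus
states.\cite{raoufi,gpps} Hence $G(x)\ge m_0^2$ for all $x$.

\section{\label{growth}Growth of the cluster susceptibility}
Here we prove Eq.\ (\ref{key}) by adapting the argument of Ref.\
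\onlinecite{ag} to a torus. Let $B=\sum_xG_{0x}^2$ be the bubble sum of
the cluster.

In the Ising model put $K'=\zeta K$. The derivative
$\partial\chi_L/\partial K'$ equals $6\chi_L^2$ plus the sum of
$U_4(0,x,y,z)$ over sites $x$ and bonds $\av{yz}$. Using (I6) and
$\sum_{\av{yz}}G_{jy}G_{jz}\le3B$, we obtain
\begin{equation}
(1+6K'B)\frac{\partial\chi_L}{\partial K'}\ge6\chi_L(\chi_L-B).
\label{AGI}
\end{equation}

In the $\phi^4$ model we apply (I6) to the spins of Eq.\ (\ref{SG}) and
sum each external spin over its site with the weight $q$. By permutation
symmetry $\av{\sigma_{js}\phi_y}=G_{jy}/(q{\cal N})$. The intersite bonds
and the last term of (I6) then carry the factor $(q{\cal N})^{-2}\to0$.
The bonds within a site carry $J_{\cal N}/(q^4{\cal N}^2)\to12\lambda$.
In the limit,
\[
-U_4(0,x,y,z)\le12\lambda\sum_j\av{\phi_0\phi_x;\phi_j^2}G_{jy}G_{jz}.
\]
Since $\partial\chi_L/\partial\tau=2\chi_L^2+\sum_{x,y}U_4(0,x,y,y)$,
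\begin{equation}
(1+12\lambda B)\frac{\partial\chi_L}{\partial\tau}\ge2\chi_L^2.
\label{AGP}
\end{equation}

By (I4), the number of nonzero cluster quasimomenta with
$\hat G({\bf k})>y$ is at most $CNy^{-3/2}$, uniformly for $\tau\in I$.
Also $\hat G({\bf k})\le\hat G({\bf 0})=\chi_L$. Hence
\begin{equation}
B=\frac1N\sum_{\bf k}\hat G({\bf k})^2
\le\frac{\chi_L^2}N+C\int_0^{\chi_L}y^{-1/2}dy
\le\frac{\chi_L^2}N+C\chi_L^{1/2}.
\end{equation}
So there is a constant $\chi_0\ge1$ such that $B\le\chi_L/2$ whenever
$\chi_0\le\chi_L\le N/4$. In this range either of Eqs.\ (\ref{AGI}) and
(\ref{AGP}) gives
\[
1\le C\left(\chi_L^{-3/2}+N^{-1}\right)\frac{\partial\chi_L}{\partial\tau}.
\]

If $\chi_L(\tau_1)\ge\chi_0$ and $\chi_L(\tau_2)\le N/4$, then by
monotonicity this holds on all of $[\tau_1,\tau_2]$, and integration
yields Eq.\ (\ref{key}). Otherwise the bracket in Eq.\ (\ref{key}) is at
least $\min(\chi_0^{-1/2},1/4)$, and the inequality holds with a larger
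$C$ because $I$ is bounded.

\end{document}
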